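\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\dcm}{d_{\CM}}
\newcommand{\Lap}{\mathcal L}
\numberwithin{equation}{section}
\title[A short proof for the degrees of Stirling remainders]{A short proof that Stirling remainders have noninteger completely monotonic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33B15, 26A48; Secondary 26A33, 26D15, 44A10}
\keywords{Completely monotonic degree, Stirling remainder, fractional derivative, Chebyshev's integral inequality}

\begin{document}
\begin{abstract}
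Krasniqi proved that, for $n\ge2$, the signed $m$th derivative of the $n$th Stirling remainder has completely monotonic degree strictly between $2n+m-2$ and $2n+m-1$, with an explicit lower bound for the fractional part.
We give a short proof with a larger lower bound.
The oscillating Laplace kernel becomes increasing when a multiple of its lower envelope is added, and Chebyshev's integral inequality controls the added term.
Two supplementary arguments improve the bounds for the first two degrees and identify the leading coefficient of the fractional part as $n\to\infty$.
\end{abstract}
\maketitle

\section{Introduction and main results}

The completely monotonic degrees of Stirling remainders were conjectured to be integers, and Krasniqi \cite{Kr} showed that they are not once two or more Bernoulli terms have been subtracted.
We derive this theorem, including its quantitative part, from a comparison between two elementary functions.

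\subsection{Notation}

Let $\CM$ be the class of smooth functions on $(0,\infty)$ with $(-1)^jf^{(j)}\ge0$ for all $j\ge0$.
For $f\in\CM$ vanishing at infinity, call a real number $\rho\ge0$ \emph{admissible} if $x^\rho f(x)\in\CM$.
The supremum $\dcm(f)$ of the admissible exponents is the completely monotonic degree of Guo and Qi \cite{GQ}.
The class $\CM$ is closed under products and contains $x^{-\varepsilon}$ for $\varepsilon>0$, so every exponent in $[0,\dcm(f))$ is admissible.

With $B_{2k}$ denoting the Bernoulli numbers, define $R_n$ by
\[
\log\Gamma(x)=\Bigl(x-\frac12\Bigr)\log x-x+\frac12\log(2\pi)
+\sum_{k=1}^n\frac{B_{2k}}{2k(2k-1)x^{2k-1}}+(-1)^nR_n(x).
\]
As in \cite{Kr}, $n\ge2$ and $m\ge0$ are integers, and
\[
f_{n,m}=(-1)^mR_n^{(m)},\qquad p=2n+m-1\ge3,\qquad d=p-1.
\]
We write $\Lap\varphi(x)=\int_0^\infty e^{-xt}\varphi(t)\,dt$.

\subsection{The conjecture and earlier results}

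Alzer \cite[Theorem~8]{Al} proved that $R_n\in\CM$, and Koumandos and Pedersen \cite[Theorem~2.1]{KP} proved that $\dcm(R_n)\ge n$.
The following prediction goes back to Qi and Liu \cite{QL}; we combine the three cases listed by Mahmoud and Qi \cite{MQ}.

\begin{conjecture}\label{conj}
If $n\ge2$ and $m\ge0$, then $\dcm(f_{n,m})=d$.
\end{conjecture}

Zhu \cite{Zh} considered the weaker statement that $d$ is the largest admissible integer, and verified several cases.
The bounds $d\le\dcm(f_{n,m})<d+1$ appear in \cite{MQ} for $m=1$ and in Bouali's preprint \cite{Bo} for $m=0$.
Krasniqi \cite[Theorem~1.1]{Kr} obtained them for all $m$, with an explicit gap above $d$.
This refutes Conjecture~\ref{conj} and confirms its integer version.
A later preprint of Qi \cite[Theorem~1.7(8)]{Qi} also proves $d\le\dcm(f_{n,m})<d+1$, and supports strictness at the left endpoint by numerical evidence.
The only earlier proof of that strictness known to us is the one in \cite{Kr}.

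The gap in \cite{Kr} is $\beta_p=A^{-1}(\lambda_p)$, where
\[
A(\alpha)=\sum_{k=1}^\infty\frac{\alpha}{k(k-\alpha)},\qquad
\lambda_p=\frac12\min\Bigl\{\tan\frac{\pi}{p+1},\frac1{\sqrt p}\Bigr\}.
\]
The series converges locally uniformly on $[0,1)$, its terms increase strictly from zero, and its first term is unbounded.
Hence $A$ is an increasing bijection of $[0,1)$ onto $[0,\infty)$.

\subsection{Main results}

Our argument produces the elementary constant
\[
\gamma_p=\frac{2\sigma_p}{3(1+\sigma_p)},\qquad\text{where}\quad \sigma_p=\sin\frac{\pi}{p+1}.
\]

\begin{theorem}\label{thm:main}
If $n\ge2$ and $m\ge0$, then
\begin{equation}\label{eq:main}
d+\frac1{2p+1}<d+\beta_p<d+\gamma_p\le\dcm(f_{n,m})<d+1.
\end{equation}
Thus Conjecture~\ref{conj} fails for every such pair $(n,m)$, and $d=2n+m-2$ is both the integer part of the degree and the largest admissible integer.
\end{theorem}

Without the term $d+\gamma_p$, this is the main theorem of \cite{Kr}.
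For comparison, $p\gamma_p\to2\pi/3$, whereas $p\beta_p\to3/\pi$.
The case $p=5$ gives $4+\frac29\le\dcm(R_2'')<5$.

The other two theorems of \cite{Kr} can also be strengthened briefly.
The next two statements play no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:first}
We have $\dcm(R_2)\ge2+\frac34$ and $\dcm(-R_2')\ge3+\frac35$.
\end{theorem}

The corresponding bounds in \cite[Theorem~1.2]{Kr} are $2.728\ldots$ and $3.572\ldots$.

\begin{theorem}\label{thm:limit}
Let $\delta_{n,m}=\dcm(f_{n,m})-d$ and $J=\int_0^{2\pi}(1-\cos u)u^{-1}\,du$.
For every fixed $m$,
\[
\lim_{n\to\infty}(2n-1)\delta_{n,m}
=\lim_{n\to\infty}(2n-1)\sup_{\ell\ge0}\delta_{n,\ell}
=\frac{2\pi^2}{J}.
\]
\end{theorem}

In \cite[Theorem~1.3]{Kr} the limit points are confined to $[3/\pi,2\pi^2/J]$, and convergence is left open.

\subsection{Contribution and outline of the proof}

The link between real exponents and fractional calculus is due to Koumandos and Pedersen \cite[Remark~1.6]{KP}.
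From \cite{Kr} we take the plan of testing a fractional derivative of the kernel $h$ in \eqref{eq:hg}, the pointwise bound of $h$ by its lower envelope $g$, and the use of convexity at the upper endpoint.
No result of \cite{Kr} is assumed.

The simplification lies mainly in the positivity step.
In \cite{Kr} the fractional derivative is put in Marchaud's form and bounded by means of an integral representation of $A$ and the running maximum of $(-th'(t))_+$.
That maximum is then compared with $h$ on separate ranges of $t$.
We observe instead that $\sigma_ph+g$ is increasing.
Together with Chebyshev's classical inequality, this gives positivity for all $t$ in the single line \eqref{eq:chain}.
The function $A$ enters only when we compare constants.

The remaining steps both come from one integral, $S$ in \eqref{eq:S}.
It yields the kernel without induction or repeated integration by parts, and the upper bound without expanding $\log\Gamma$ at the origin.

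Sections~2 and~3 contain the whole proof of Theorem~\ref{thm:main}.
Sections~4 and~5 treat the two supplements, and Section~6 lists what remains open.

\section{A comparison lemma for fractional positivity}

For $0<\alpha<1$, $t>0$, and $\varphi\in C^1[0,\infty)$ with $\varphi(0)=0$, put
\begin{equation}\label{eq:P}
P_\alpha\varphi(t)=\int_0^1(1-v)^{-\alpha}\,t\varphi'(tv)\,dv
=t^\alpha\int_0^t(t-u)^{-\alpha}\varphi'(u)\,du.
\end{equation}
This is the fractional derivative of order $\alpha$, multiplied by $\Gamma(1-\alpha)t^\alpha$.

We use Chebyshev's inequality: $\int wq\,d\nu\le\int w\,d\nu\int q\,d\nu$ for a probability measure $\nu$ on an interval, when $w$ is nondecreasing and integrable and $q$ is nonincreasing and bounded.
It follows by integrating $(w(u)-w(v))(q(u)-q(v))\le0$ in both variables.

\begin{lemma}\label{lem:compare}
Let $\sigma>0$, and let $g,h\in C^1[0,\infty)$ vanish at zero.
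Suppose that
\[
h\ge g\ge0,\qquad \sigma h'+g'\ge0,\qquad
g'(t)/t\ \text{is bounded and nonincreasing}.
\]
Then $P_\alpha h\ge0$ for $\alpha=2\sigma/(3(1+\sigma))$.
\end{lemma}

\begin{proof}
Chebyshev's inequality on $(0,1)$, with $d\nu=2v\,dv$, $w(v)=(1-v)^{-\alpha}$ and $q(v)=tg'(tv)/(2v)$, gives
\[
P_\alpha g(t)\le\frac{2g(t)}{(1-\alpha)(2-\alpha)}
\le\frac{2g(t)}{2-3\alpha}=(1+\sigma)g(t).
\]
Since $(\sigma h+g)'\ge0$ and the weight $(1-v)^{-\alpha}$ in \eqref{eq:P} is at least one,
\begin{equation}\label{eq:chain}
\sigma P_\alpha h+P_\alpha g=P_\alpha(\sigma h+g)\ \ge\ \sigma h+g\ \ge\ (1+\sigma)g\ \ge\ P_\alpha g.
\end{equation}
Subtract $P_\alpha g$.
\end{proof}

\section{The kernel and the noninteger degrees}

\subsection{The remainder representation}

The kernel and its lower envelope are
\begin{equation}\label{eq:hg}
h(t)=1-\operatorname{Re}(1-it)^{-p},\qquad
g(t)=1-|1-it|^{-p}=1-(1+t^2)^{-p/2}.
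\end{equation}
They vanish at zero and satisfy $h\ge g\ge0$.
With $\theta=\arctan t$,
\begin{equation}\label{eq:deriv}
\begin{aligned}
h'(t)&=p\operatorname{Im}(1-it)^{-p-1}=p\cos^{p+1}\theta\,\sin((p+1)\theta),\\
g'(t)&=pt(1+t^2)^{-p/2-1}=p\cos^{p+1}\theta\,\sin\theta.
\end{aligned}
\end{equation}
In particular, $|h'|\le p$ and $|P_\alpha h(t)|\le pt/(1-\alpha)$.

Let $a_k=2\pi k$.
The one fact we need about the gamma function is the classical remainder form of Binet's formula \cite[(4) and Theorem~2.1]{KP}:
\[
R_n(x)=\int_0^\infty e^{-xt}\sum_{k=1}^\infty\frac{2t^{2n}}{a_k^{2n}(t^2+a_k^2)}\,dt,\qquad x>0.
\]
The series has positive terms and is $O(t^{2n})$.
We may therefore differentiate $m$ times under the integral, substitute $t=u/x$, and integrate termwise.
The result is
\begin{equation}\label{eq:S}
x^pf_{n,m}(x)=2\sum_{k=1}^\infty a_k^{-2n}S(a_kx),\qquad
S(x)=\int_0^\infty\frac{u^{p+1}e^{-u}}{u^2+x^2}\,du.
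\end{equation}
Up to normalization, this formula is also in \cite[Theorem~3.2]{Qi}.
The sine transform used next is related to the one in \cite[proof of Proposition~1.1]{Bo}.

\begin{lemma}\label{lem:density}
For $0<\alpha<1$ and $x>0$,
\begin{equation}\label{eq:density}
x^{d+\alpha}f_{n,m}(x)=\frac{2\,d!}{\Gamma(1-\alpha)}
\int_0^\infty e^{-xt}\,t^{-\alpha}\sum_{k=1}^\infty a_k^{-2n}(P_\alpha h)(t/a_k)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\frac{u}{u^2+x^2}=\int_0^\infty e^{-xt}\sin(ut)\,dt,\qquad
\int_0^\infty u^pe^{-u}\sin(ut)\,du=p!\operatorname{Im}(1-it)^{-p-1}.
\]
Hence $S=d!\,\Lap(h')$ by Fubini's theorem.
Since $\Lap(t^{-\alpha})=\Gamma(1-\alpha)x^{\alpha-1}$, the convolution theorem and \eqref{eq:P} give
\[
x^{\alpha-1}S(x)=\frac{d!}{\Gamma(1-\alpha)}\int_0^\infty e^{-xt}t^{-\alpha}P_\alpha h(t)\,dt.
\]
Replace $x$ by $a_kx$ and $t$ by $t/a_k$, cancel $a_k^{\alpha-1}$, and sum as in \eqref{eq:S}.
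The bound $|P_\alpha h(t)|\le pt/(1-\alpha)$ allows the sum to pass under the integral.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
The exponent $d+\gamma_p$ is admissible for $f_{n,m}$.
\end{proposition}

\begin{proof}
For $0\le\theta<\pi/2$,
\[
\sigma_p\sin((p+1)\theta)+\sin\theta\ge0.
\]
Indeed, both terms are nonnegative if $\theta\le\pi/(p+1)$, and otherwise $\sin\theta\ge\sigma_p$.
By \eqref{eq:deriv}, this means that $\sigma_ph'+g'\ge0$.
Also $g'(t)/t=p(1+t^2)^{-p/2-1}$ is bounded and decreasing.
Lemma~\ref{lem:compare} gives $P_{\gamma_p}h\ge0$, so \eqref{eq:density} expresses $x^{d+\gamma_p}f_{n,m}(x)$ as the Laplace transform of a nonnegative function.
\end{proof}

\subsection{The upper bound and proof of the main theorem}

\begin{proposition}\label{prop:upper}
We have $\dcm(f_{n,m})<p$.
\end{proposition}

\begin{proof}
Let $F(x)=x^pf_{n,m}(x)$.
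Since $p\ge3$,
\[
0<-S'(x)=2x\int_0^\infty\frac{u^{p+1}e^{-u}}{(u^2+x^2)^2}\,du\le2(p-3)!\,x.
\]
Since $n\ge2$, the series $\sum a_k^{2-2n}$ converges, and termwise differentiation of \eqref{eq:S} gives $0<-F'(x)\le Cx$ for a constant $C$.
Thus $F'(0+)=0>F'(1)$, and $F$ is not convex.
If the degree were at least $p$, then $x^{-\varepsilon}F(x)$ would be completely monotonic, hence convex, for every $\varepsilon\in(0,1)$.
Its pointwise limit $F$ as $\varepsilon\downarrow0$ would be convex too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give $d+\gamma_p\le\dcm(f_{n,m})<d+1$, which implies the last sentence of the theorem.
It remains to compare the constants.
From $k^2(1-\alpha)\le k(k-\alpha)\le k^2$ and $3/2<\pi^2/6<\sqrt3$ we get
\[
\frac{3\alpha}2<A(\alpha)<\frac{\sqrt3\,\alpha}{1-\alpha},\qquad 0<\alpha<1.
\]
Put $\tau=2\lambda_p$.
Then $p\tau\ge\min\{p\pi/(p+1),\sqrt p\}\ge\sqrt3$.
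Moreover, $\tau\le\tan(\pi/(p+1))$ and $\tau\le1/\sqrt3$ give
$\tau(1+1/\sigma_p)\le\tau+\sqrt{1+\tau^2}\le\sqrt3<2$.
Therefore
\[
A\Bigl(\frac1{2p+1}\Bigr)<\frac{\sqrt3}{2p}\le\lambda_p
<\frac{\sigma_p}{1+\sigma_p}=\frac{3\gamma_p}2<A(\gamma_p),
\]
that is, $1/(2p+1)<\beta_p<\gamma_p$.
\end{proof}

\section{Improved bounds for the first two degrees}

For $p=3$ and $p=4$, two ordinary differentiations replace the fractional derivative.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $0<\alpha<1$ and $\Phi(x)=x^\alpha\Lap h(x)=x^{\alpha-1}S(x)/d!$.
Dilations and convergent sums preserve $\CM$, so by \eqref{eq:S} the exponent $d+\alpha$ is admissible if $\Phi\in\CM$.
The usual rules for Laplace transforms give
\[
\Phi''(x)=x^{\alpha-1}\Lap W(x),\qquad
W(t)=t^2h'(t)+2(1-\alpha)th(t)-\alpha(1-\alpha)\int_0^th(u)\,du.
\]
If $W\ge0$, then $\Phi''\in\CM$.
In that case $\Phi$ is convex with $0\le\Phi(x)\le2x^{\alpha-1}$, so $\Phi'\le0$ and $\Phi\in\CM$.

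Put $y=t^2$.
From \eqref{eq:hg}, \eqref{eq:deriv} and $\int_0^th=t-\operatorname{Im}(1-it)^{1-p}/(p-1)$ we obtain
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
p&th'(t)&h(t)&t^{-1}\int_0^th\\ \hline
3&\dfrac{12y(1-y)}{(1+y)^4}&1-\dfrac{1-3y}{(1+y)^3}&1-\dfrac1{(1+y)^2}\\
4&\dfrac{4y(5-10y+y^2)}{(1+y)^5}&1-\dfrac{1-6y+y^2}{(1+y)^4}&1-\dfrac{3-y}{3(1+y)^3}
\end{array}
\]
For $(p,\alpha)=(3,\frac34)$ and $(4,\frac35)$, respectively, it follows that
\begin{align*}
W(t)&=\frac{t^3}{16(1+y)^4}\bigl[5y^3+(20y^2-135y+234)\bigr],\\
W(t)&=\frac{2t^3}{25(1+y)^5}\bigl[7y^4+35y^3+(109y^2-379y+340)\bigr].
\end{align*}
The two quadratics have discriminants $-495$ and $-4599$, so $W\ge0$ in both cases.
\end{proof}

\section{The leading coefficient of the fractional excess}

The upper estimate below follows \cite[Section~5]{Kr}, where the test point $2\pi/p$ and the constant $J$ were found.
The bounds \eqref{eq:crude} are a rough form of the local estimates in that paper.
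We add a compactness argument showing that this test point is asymptotically the worst one.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $0<\alpha\le1/2$, write
\[
P_\alpha h(t)=h(t)+\alpha E(t),\qquad
E(t)=\int_0^1\frac{(1-v)^{-\alpha}-1}{\alpha}\,th'(tv)\,dv.
\]
The quotient is nonnegative and increases with $\alpha$, so it is at most $2((1-v)^{-1/2}-1)\le2v(1-v)^{-1/2}$.
Let $\mu(t)=pt/\sqrt{1+pt^2}$, an increasing function of $t$.
Bernoulli's inequality $(1+t^2)^p\ge1+pt^2$ gives $|th'(t)|\le\mu(t)$, and
\begin{equation}\label{eq:crude}
|E(t)|\le4\mu(t),\qquad
h(t)\ge1-\frac1{\sqrt{1+pt^2}}\ge\frac{\mu(t)^2}{2p}.
\end{equation}
Suppose that $p\to\infty$, $\alpha\to0$ and $pt\to s\in(0,\infty)$.
Then $h(t)\to1-\cos s$, $\mu(t)\to s$, and $th'(tv)\to s\sin(sv)$ boundedly.
If $s=2\pi j$ with $j$ a positive integer, dominated convergence, the substitution $u=s(1-v)$, and integration by parts yield
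\begin{equation}\label{eq:Elimit}
E(t)\longrightarrow-\int_0^1\log(1-v)\,s\sin(sv)\,dv
=-\int_0^{2\pi j}\frac{1-\cos u}{u}\,du\ge-jJ,
\end{equation}
with equality for $j=1$.

\emph{Lower estimate.}
Fix $0<c<2\pi^2/J$ and let $\alpha=c/p$.
Suppose that $P_\alpha h(t_p)<0$ along a sequence $p\to\infty$.
Then $t_p>\pi/(p+1)$, because $h'\ge0$ up to that point.
By \eqref{eq:crude}, $\mu(t_p)<8c$ and $0\le h(t_p)<32c^2/p$.
As $\mu(t)^{-2}=(pt)^{-2}+p^{-1}$, the numbers $pt_p$ are bounded.
Along a subsequence they tend to some $s\ge\pi$ with $1-\cos s=0$, say $s=2\pi j$.
Now \eqref{eq:crude} and \eqref{eq:Elimit} give the contradiction
\[
\liminf pP_\alpha h(t_p)\ge2\pi^2j^2-cjJ>0.
\]
Hence $P_{c/p}h\ge0$ for all large $p$, and then $\delta_{n,m}\ge c/p$ by \eqref{eq:density}.
For fixed $m$, it follows that $\liminf(2n-1)\delta_{n,m}\ge c$.

\emph{Upper estimate.}
Fix $c>2\pi^2/J$, let $m=m_n$ be any sequence, and put $N=2n-1\le p$, $\alpha=c/N$, $t=2\pi/p$.
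Since $p\arctan t=2\pi+O(p^{-2})$, we have $h(t)=g(t)+O(p^{-4})$, so $ph(t)\to2\pi^2$.
For large $n$, also $|P_\alpha h(t/k)|\le4\pi$ for all $k\ge1$.
Thus, by \eqref{eq:Elimit},
\[
N\sum_{k=1}^\infty k^{-2n}P_\alpha h(t/k)
\le ph(t)+cE(t)+4\pi N\sum_{k=2}^\infty k^{-2n}
\longrightarrow2\pi^2-cJ<0.
\]
For large $n$, the continuous density in \eqref{eq:density} is therefore negative at the point $2\pi t$.
By Bernstein's theorem and the uniqueness theorem \cite[Chapters~IV and~II]{Wi}, an absolutely convergent Laplace transform of a continuous function lies in $\CM$ only if that function is nonnegative.
Hence $N\delta_{n,m_n}\le c$ for large $n$.
The sequence $m_n$ was arbitrary, so $\limsup N\sup_\ell\delta_{n,\ell}\le c$.

Letting $c\to2\pi^2/J$ in both estimates completes the proof.
\end{proof}

\section{Scope and remaining questions}

The constant $\gamma_p$ was chosen to keep the proof short and is not optimal: $p\gamma_p$ tends to about $2.09$, while the coefficient in Theorem~\ref{thm:limit} is about $8.10$.
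Two questions from \cite[Section~6]{Kr} are not answered here.
One asks for the exact degrees, beginning with those of $R_2$ and $-R_2'$.
The other concerns $\delta_{n,m}$ as $m\to\infty$ with $n$ fixed, where the terms with $k\ge2$ in \eqref{eq:density} can no longer be neglected.

\end{document}
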